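\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbb P}
\newcommand{\He}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\HI}{\mathbb H}
\newcommand{\gb}{\mathfrak b}
\newcommand{\la}{\leftarrow}

\begin{document}
\title{On the singularities of Hermite's invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chipalkatti found the singular locus and the dual variety of the
hypersurface $\He$ of binary quintics in involution, and proved that its
Jacobian ideal is perfect of height two. We give short proofs which need no
machine calculation. In \S\ref{sec.intro} we write the equation of $\He$ as
the resultant of a linear and a cubic covariant, and read off its gradient
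along $\He$. This gives the singular locus in \S\ref{sec.sing}, and the
evectant and self-duality in \S\ref{sec.dual}, where we also correct the
domain on which the Gauss map is an involution. In \S\ref{sec.J} the
equivariant minimal resolution of the Jacobian ideal, with all its maps, is
obtained from two vector fields tangent to $\He$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

The subject of this paper is the invariant of degree $18$ of binary
quintics, discovered by Hermite~\cite{He}. Our aim is to reprove the main
results of~\cite{Ch} in a simpler way. They are collected in
Theorem~\ref{thm.main}, once the notation has been set up, and the two
treatments are compared in \S\ref{sub.earlier}. For the classical theory of
binary forms we refer to~\cite{GY}.

\subsection{Quintics in involution}
Let $S_m$ be the space of complex binary forms of order $m$ in $x,y$, with
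its action of $SL_2$. Let $\He\subseteq\PP^5=\PP S_5$ be the set of points
$[l\,g\,g']$, where $l\in S_1$ and $g,g'\in S_2$ are nonzero and
$l^2,g,g'$ are linearly dependent. If the five roots are placed on a conic,
this says that the tangent at one of them is concurrent with two chords
which pair off the other four.

Let $L\subseteq S_5$ be the three-dimensional space of quintics which are
even in $y$. We write its elements as
\[ F_{a,b,c}=a\,x^5+10\,b\,x^3y^2+5\,c\,xy^4 . \]
If $ab\neq0$, then rescaling $y$ shows that the orbit of $[F_{a,b,c}]$
depends only on $ac/b^2$. The following lemma is classical in substance.

\begin{Lemma}\label{lem.H}
The set $\He$ is an irreducible hypersurface of degree at least $18$, and
$\He=SL_2\cdot\PP L$.
\end{Lemma}

\begin{proof}
For linear forms $l_1,\dots,l_5$, let $D=\det(l_1^2,\,l_2l_3,\,l_4l_5)$.
This is a quadratic form in the coefficients of $l_1$. Up to a nonzero
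constant, its discriminant is the resultant of $l_2l_3$ and $l_4l_5$, namely
\[ (l_2l_4)(l_2l_5)(l_3l_4)(l_3l_5), \]
where the brackets are $2\times2$ determinants. If $D$ had a nonconstant
factor free of $l_1$, or two factors linear in $l_1$, then this product
would have a repeated factor. So $D$ is irreducible. Hence $\He$, which is
the image of $\{D=0\}$ under the finite multiplication map
$(\PP^1)^5\to\PP^5$, is an irreducible hypersurface. Let $P$ be its equation.

Permuting the $l_k$ in $D$ gives $15$ irreducible polynomials, one for each
partition of the indices into a singleton and two pairs. No two are
proportional, since the quadratic variable and the discriminant recover the
partition. All of them divide $P(l_1\cdots l_5)$. Three are quadratic in
$l_1$ and twelve are linear, so $\deg P\ge18$.

Clearly $\PP L\subseteq\He$. Conversely, let $F=l\,g\,g'$ be as in the
definition, and change variables so that $l=x$. Suppose that $x\nmid g$.
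Completing the square, we may assume $g\in\langle x^2,y^2\rangle$. Then
$g'\in\langle x^2,g\rangle$, so $F\in L$. The case $x\nmid g'$ is the same.
If $x$ divides both, then $F=x^3g''$. Now either we can complete the square
in $g''$, or $x^4\mid F$ and $[F]$ is equivalent to $[x^5]$ or $[xy^4]$.
\end{proof}

\subsection{Covariants}
By the coefficients $g_k$ of $G\in S_m$ we mean those in the expression
$G=\sum_k\binom mk g_k\,x^{m-k}y^k$. Let $F$ be the generic quintic, with
coefficients $a_0,\dots,a_5$, and let $R=\CC[a_0,\dots,a_5]$. Transvectants
$(\;,\;)_r$ are normalised as in~\cite{Ch,GY}. We need three covariants,
\[ i=\tfrac12(F,F)_4=Ax^2+Bxy+Cy^2,\qquad j=(i,F)_2,\qquad \ell=(i,j)_2 , \]
of degree-orders $(2,2)$, $(3,3)$ and $(5,1)$. Explicitly,
\begin{gather*}
A=a_0a_4-4a_1a_3+3a_2^2,\qquad B=a_0a_5-3a_1a_4+2a_2a_3,\\
C=a_1a_5-4a_2a_4+3a_3^2,\\
j_k=Aa_{k+2}-Ba_{k+1}+Ca_k,\qquad \ell_k=Aj_{k+2}-Bj_{k+1}+Cj_k .
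\end{gather*}
The resultant of $\ell$ and $j$ is the invariant
\begin{equation}\label{eq.H}
H=(\ell^3,j)_3=\ell_0^3\,j_3-3\,\ell_0^2\ell_1\,j_2
+3\,\ell_0\ell_1^2\,j_1-\ell_1^3\,j_0
\end{equation}
of degree $18$. We also put $I_4=B^2-4AC$ and $I_8=(i,(j,j)_2)_2$, which
are invariants of degrees $4$ and $8$.

For $G\in R\otimes S_5$, let $\partial_G=\sum_k g_k\,\partial/\partial a_k$
be the corresponding vector field on $S_5$. Then $\partial_FH=18H$ by
Euler's formula. The invariance of $H$ means that
\begin{equation}\label{eq.sl2}
\partial_GH=0\qquad\text{for}\quad G=xF_y,\quad yF_x,\quad xF_x-yF_y .
\end{equation}

\subsection{The gradient of the resultant}
Specialise to $(a_0,\dots,a_5)=(a,0,b,0,c,u)$, so that $u=0$ gives $L$. Put
\[ p=ac-b^2,\qquad q=ac+15\,b^2 . \]
The formulae above become
\begin{equation}\label{eq.calc}
\begin{aligned}
(A,B,C)&=(ac+3b^2,\ au,\ -4bc),\\
(j_0,j_1,j_2,j_3)&=(-3bp,\ -abu,\ cp,\ 3b^2u),\\
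(\ell_0,\ell_1)&=\bigl(cpq+a^2bu^2,\ (9b^2-ac)(b^2+ac)\,u\bigr).
\end{aligned}
\end{equation}
All the later calculations are based on~\eqref{eq.calc}.

\begin{Proposition}\label{prop.grad}
The invariant $H$ is irreducible and defines $\He$. At $F_{a,b,c}$ its
partial derivatives $H_k=\partial H/\partial a_k$ are $H_0=H_2=H_4=0$ and
\begin{equation}\label{eq.grad}
(H_1,H_3,H_5)=3\,c^3p^4q^2\,(-5c^2,\ 10bc,\ ac-6b^2).
\end{equation}
\end{Proposition}

\begin{proof}
Modulo $u^2$, only the first two terms of~\eqref{eq.H} survive. They give
\[ H\equiv 3\,c^3p^3q^2\,\bigl[\,b^2q-(9b^2-ac)(b^2+ac)\,\bigr]\,u
=3\,c^3p^4q^2\,(ac-6b^2)\,u . \]
Thus $H$ is nonzero and vanishes on $L$, and the first assertion follows
from Lemma~\ref{lem.H}. We have also found $H_0,H_2,H_4$ and $H_5$ on $L$.
There the first two equations in~\eqref{eq.sl2} read
\[ 4b\,H_1+2c\,H_3=0,\qquad a\,H_1+3b\,H_3+5c\,H_5=0 . \]
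For $c\ne0$ their solutions are the multiples of $(-5c^2,10bc,ac-6b^2)$.
This proves~\eqref{eq.grad} on a dense subset of $L$, hence everywhere.
\end{proof}

\subsection{A summary of results}
Let $\B$ be the singular locus of $\He$, and $J=(H_0,\dots,H_5)\subseteq R$
the Jacobian ideal. The evectant of $H$ is the covariant
$\E=\frac1{18}\sum_kH_k\,x^k(-y)^{5-k}$. It satisfies
$\partial_GH=18\,(\E,G)_5$. So if $\PP^5$ is identified with its dual by the
pairing $(\;,\;)_5$, then the Gauss map of $\He$ is
\[ \sigma:\He\setminus\B\longrightarrow\PP^5,\qquad [F]\longmapsto[\E(F)] . \]

\begin{Theorem}\label{thm.main}
\leavevmode
\begin{enumerate}
\item The locus $\B$ has three components, all of codimension two in
$\PP^5$. They are the closures of the orbits of
\[ x^3y(x+y),\qquad x^5+y^5,\qquad xy(x^3-y^3). \]
The ideal of $\B$ is the complete intersection $(\ell_0,\ell_1)$, so that
$\deg\B=25$.

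\item We have
\begin{equation}\label{eq.E}
\E(F_{a,b,c})=\tfrac16\,c^3p^4q^2\,F_{ac-6b^2,\;bc,\;-c^2}\,.
\end{equation}
The map $\sigma$ takes values in $\He$ and is a birational involution of
$\He$. In particular, $\He$ is its own dual variety.

\item The ideal $J$ is perfect of height two. Its $SL_2$-equivariant
minimal resolution is
\begin{equation}\label{eq.res}
\begin{aligned}
0\la R/J\la R&\la R(-17)\otimes S_5\\
&\la (R(-18)\otimes S_2)\oplus R(-22)\oplus R(-26)\la0 .
\end{aligned}
\end{equation}
The syzygies are the relations $\partial_GH=0$, where $G$ is one of the
three forms in~\eqref{eq.sl2}, or one of
\begin{equation}\label{eq.syz}
i\,j+\tfrac1{12}\,I_4\,F,\qquad
i^2\ell+\bigl(\tfrac16\,I_8-\tfrac1{36}\,I_4^2\bigr)F .
\end{equation}
\end{enumerate}
\end{Theorem}

The three parts are proved in \S\S\ref{sec.sing}--\ref{sec.J} respectively.
None of them is used in the proof of another.

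\subsection{A note on earlier work}\label{sub.earlier}
Theorem~\ref{thm.main} is due to Chipalkatti~\cite{Ch}, apart from a
correction to part (2) explained in \S\ref{sub.corr}. He finds $\B$ by
studying the fibres and the differential of a desingularization, and finds
its ideal by comparing degrees. For part (3) he uses bases of several spaces
of covariants, the Wronskian of a three-parameter family of matrices, and a
general calculus of evectants, with the help of \textsc{Maple}. Here
the resultant~\eqref{eq.H} replaces the desingularization and the calculus
of evectants, and a tangency argument (Lemma~\ref{lem.tangent}) produces the
syzygies. We do not revisit that calculus, or the resolutions of the
auxiliary ideals in \cite[\S2, \S4]{Ch}, except for the three-parameter
family, which is treated in \S\ref{sub.family}.

The canonical form $F_{a,b,c}$ and the choice of the covariants $ij$ and
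$i^2\ell$ are taken from~\cite{Ch}. The plan of exhibiting $J$ as an ideal
of maximal minors is used there, and earlier for the discriminant
in~\cite{DC}. Our argument for it in \S\ref{sub.HB} is an instance of
Saito's criterion~\cite{Sa}; in his language, $\{H=0\}$ is a free divisor.
Vector fields coming from group actions are used to construct free divisors
in~\cite{BP,BFM}. The latter paper treats polar representations, which do
not include $S_5$. The factorisation of Hermite's invariant in terms of the
roots, which underlies Lemma~\ref{lem.H}, goes back to Hermite (see the end
of~\cite{Ab}). Expressions for it as a resultant are also classical, and no
novelty is claimed for~\eqref{eq.H}.

\section{The singular locus}\label{sec.sing}

\subsection{}
By~\eqref{eq.H} we have $H\in(\ell_0,\ell_1)^3$. Hence every point with
$\ell=0$ is a singular point of $\He$. Conversely, take a point of $\He$
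with $\ell\ne0$. By Lemma~\ref{lem.H} we may assume it is $[F_{a,b,c}]$,
where $\ell=cpq\,x$. Then $H_1=-15\,c^5p^4q^2\ne0$, and the point is
nonsingular. Therefore
\[ \B=\{\ell_0=\ell_1=0\}=SL_2\cdot\{[F_{a,b,c}]:cpq=0\}. \]

On each of the three irreducible curves $c=0$, $p=0$, $q=0$ in $\PP L$, the
points with $ab\ne0$ are dense and lie in one orbit. These orbits are
represented by
\begin{gather*}
F_{1,1,0}=x^3(x^2+10y^2),\qquad 2F_{1,1,1}=(x+y)^5+(x-y)^5,\\
F_{5,1,-3}=5\,x(x^2-y^2)(x^2+3y^2).
\end{gather*}
They are the three orbits in Theorem~\ref{thm.main}(1); for the last one,
substitute $(x+y,\,y-x)$ for $(x,y)$ in $xy(x^3-y^3)$. Each form has at
least three distinct roots, so its orbit has dimension three. The orbits are
distinct, because only the first form has a repeated root, and $j$ vanishes
at the second but not at the third. Their closures are thus the components
of $\B$.

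\subsection{}
It follows that $(\ell_0,\ell_1)$ is a complete intersection, so it has no
embedded primes. To see that it is radical, it is enough to check that
$d\ell_0$ and $d\ell_1$ are independent at one point of each component. Let
$ab\ne0$ and $cpq=0$. By~\eqref{eq.calc}, at $F_{a,b,c}$ we have
\[ \det\frac{\partial(\ell_0,\ell_1)}{\partial(a_4,a_5)}
=\frac{\partial(cpq)}{\partial c}\;(9b^2-ac)(b^2+ac). \]
The first factor is nonzero, since $cpq$ has three simple roots as a
polynomial in $c$. The others are nonzero, since $ac/b^2\in\{0,1,-15\}$.
This proves part (1) of the theorem. \qed

\section{The dual variety}\label{sec.dual}

\subsection{}
Formula~\eqref{eq.E} is a restatement of Proposition~\ref{prop.grad}. It
shows that $\sigma$ acts on the nonsingular points of $\He$ in $\PP L$ by
\[ (a,b,c)\longmapsto(ac-6b^2,\ bc,\ -c^2). \]
Applied twice, this substitution gives $-c^3\,(a,b,c)$. Now $\sigma$ is
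equivariant and $\He=SL_2\cdot\PP L$. Hence $\sigma$ takes values in $\He$,
and $\sigma^2$ is the identity on the open set
\[ \He^\circ=\{[F]\in\He\setminus\B:\ \sigma([F])\notin\B\}. \]
The substitution changes $cpq$ into $-c^6(ac-5b^2)(ac-21b^2)$. So
$\He^\circ$ is the complement in $\He\setminus\B$ of the orbits of
$[F_{5,1,1}]$ and $[F_{21,1,1}]$. It is dense in $\He$, and $\sigma$ is an
involutive automorphism of it. The dual variety, which is the closure of the
image of $\sigma$, is therefore $\He$. This proves part (2). \qed

\subsection{}\label{sub.corr}
In \cite[\S3]{Ch} the map $\sigma$ is said to be an automorphism of the
whole of $\He\setminus\B$. The two orbits just found have to be removed. For
instance, $F_{5,1,1}=5x(x^2+y^2)^2$ is a nonsingular point, and $\sigma$
sends it to $[F_{-1,1,-1}]$, where $p=0$. The self-duality of $\He$ is not
affected.

\section{The Jacobian ideal}\label{sec.J}

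\subsection{Two tangent vector fields}
Let $U=i\,j$ and $V=i^2\ell$. These are covariants of order $5$, of degrees
$5$ and $9$.

\begin{Lemma}\label{lem.tangent}
There are invariants $\lambda,\kappa$ of degrees $4,8$ such that
$\partial_UH=\lambda H$ and $\partial_VH=\kappa H$.
\end{Lemma}

\begin{proof}
If $F\in L$, then $i,j,\ell$ are even in $y$ by~\eqref{eq.calc}, so $U$ and
$V$ lie in $L$. Since $H$ vanishes on the linear space $L$, so do
$\partial_UH$ and $\partial_VH$. These are invariants, so they vanish on
$\He$ and are divisible by $H$.
\end{proof}

\begin{Lemma}\label{lem.indep}
The forms $xF_x,\,yF_x,\,xF_y,\,yF_y,\,U,\,V$ are linearly independent at
$\Phi_u=x^5+5xy^4+uy^5$ whenever $u\ne0$.
\end{Lemma}

\begin{proof}
By~\eqref{eq.calc}, at $\Phi_u$ we have $i=x(x+uy)$, $j=3xy^2$ and
$\ell=x-uy$. Hence
\begin{equation}\label{eq.six}
\begin{aligned}
\tfrac15\,xF_x&=x^5+xy^4,&\qquad \tfrac15\,xF_y&=4x^2y^3+uxy^4,\\
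\tfrac15\,yF_x&=x^4y+y^5,& \tfrac15\,yF_y&=4xy^4+uy^5,\\
V+\tfrac13u^2U&=x^5+ux^4y,& U&=3x^3y^2+3ux^2y^3 .
\end{aligned}
\end{equation}
The span of the left column contains $xy^4+uy^5$. Using $yF_y$ we get $xy^4$
and $y^5$, and then $x^5$ and $x^4y$. Finally $xF_y$ gives $x^2y^3$, and $U$
gives $x^3y^2$.
\end{proof}

\subsection{The resolution}\label{sub.HB}
We use the Hilbert--Burch theorem \cite[Theorem~20.15]{Ei} in the following
form. Let $M$ be a homogeneous $(n+1)\times n$ matrix over $R$ with entries
of positive degree, whose maximal minors have no nonconstant common factor.
Then these minors generate a perfect ideal of height two. Its minimal
resolution is $R\la R^{n+1}\la R^n\la0$, where the maps are given by the
signed minors and by $M$.

Let $M$ be the $6\times5$ matrix whose columns are the coefficients of
\[ xF_y,\quad yF_x,\quad xF_x-yF_y,\quad
U-\tfrac1{18}\lambda F,\quad V-\tfrac1{18}\kappa F . \]
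The row $\nabla H=(H_0,\dots,H_5)$ satisfies $\nabla H\cdot M=0$, by
\eqref{eq.sl2}, Lemma~\ref{lem.tangent} and Euler's formula. The row
$\Gamma$ of signed maximal minors of $M$ also satisfies $\Gamma\cdot M=0$.
Since $5F=xF_x+yF_y$, Lemma~\ref{lem.indep} shows that $M$ has rank five.
Hence $\Gamma=r\,\nabla H$ for a nonzero rational function $r$.

The $H_k$ have no common factor, because it would divide the irreducible
polynomial $H$ by Euler's formula. So $r$ is a polynomial. The columns of
$M$ have degrees $1,1,1,5,9$, whose sum is $17=\deg H_k$. Thus $r$ is a
constant, and $J$ is the ideal of maximal minors of $M$. The Hilbert--Burch
theorem now applies. The first three columns span a copy of
$\mathfrak{sl}_2\simeq S_2$ and the last two are covariants, so the
resolution is equivariant and has the form~\eqref{eq.res}.

\subsection{The syzygies}\label{sub.const}
It only remains to identify $\lambda$ and $\kappa$. For this we use the
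classical fact that the spaces of invariants of quintics of degrees $4$ and
$8$ have dimensions $1$ and $2$ (see \cite[p.~131]{GY}). At $\Phi_u$ we have
$I_4=u^2$ and $I_8=(i,-2y^2)_2=-2$. Hence these spaces have bases $\{I_4\}$
and $\{I_4^2,I_8\}$, and their elements are determined by their values on
the $\Phi_u$.

By~\eqref{eq.H} and~\eqref{eq.calc}, we have $H=3a^7c^{10}u$ when $b=0$.
When $a=c=1$, we have
\[ H\equiv3u(1+2bu^2)-3bu^3-3bu^3=3u\pmod{b^2}. \]
So, for $u\neq0$, the linear functional
$\varphi(G)=(\partial_GH/H)(\Phi_u)$ on $S_5$ has the values
\[ \varphi(x^5)=7,\quad\varphi(x^3y^2)=0,\quad\varphi(xy^4)=2,\quad
\varphi(y^5)=1/u . \]
It vanishes on $yF_x$ and $xF_y$, so~\eqref{eq.six} gives
$\varphi(x^4y)=-1/u$ and $\varphi(x^2y^3)=-u/2$. From the last row
of~\eqref{eq.six} we get $\varphi(U)=-\frac32u^2$ and
$\varphi(V)=6+\frac12u^4$. Therefore
\[ \lambda=-\tfrac32\,I_4,\qquad\kappa=\tfrac12\,I_4^2-3\,I_8 , \]
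and the last two columns of $M$ are the covariants~\eqref{eq.syz}. The proof
of Theorem~\ref{thm.main} is complete. \qed

\subsection{Normalisations}\label{sub.norm}
To compare constants with~\cite{Ch}, note that the covariants used there
include $\vartheta_{22}=2i$, $\vartheta_{33}=2j$, $\vartheta_{51}=4\ell$ and
$\vartheta_{40}=-2I_4$. At $\Phi_u$ we have
$\vartheta_{26}=(F,F)_2=2(3x^4y^2+ux^3y^3-y^6)$, and so
\[ \vartheta_{80}=(\vartheta_{22}^3,\vartheta_{26})_6=-16-\tfrac45u^4 . \]
Hence $\vartheta_{80}=8I_8-\frac45I_4^2$. For $\tau=(\alpha,\beta,\gamma)$,
the covariants
\[ \vartheta_{33}\vartheta_{22}-\alpha\,\vartheta_{40}F,\qquad
\vartheta_{51}\vartheta_{22}^2-(\beta\,\vartheta_{40}^2
+\gamma\,\vartheta_{80})F \]
of \cite[\S4]{Ch} are therefore $4U_\tau$ and $16V_\tau$, where
\[ U_\tau=U+\frac\alpha2\,I_4F,\qquad
V_\tau=V+\Bigl(\frac{\gamma-5\beta}{20}\,I_4^2-\frac\gamma2\,I_8\Bigr)F . \]
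The syzygies~\eqref{eq.syz} correspond to
$\tau=(\frac16,\frac2{45},-\frac13)$, which is the value found in
\cite[\S5]{Ch}.

Hermite's invariant is normalised there as
$\HI=(\vartheta_{22}^7,F\vartheta_{39})_{14}$, with
$\vartheta_{39}=(F,\vartheta_{26})_1$. At $\Phi_u$,
\[ \vartheta_{22}^7\equiv2^7(x^{14}+7ux^{13}y)\bmod u^2,\qquad
F\vartheta_{39}\equiv-10xy^{13}-2uy^{14}\bmod x^2 . \]
So $\HI\equiv2^7\cdot3u \bmod u^2$, and $\HI=2^7H$. On putting
$(a,b,c)=(q_0,q_1/5,q_2/5)$ in~\eqref{eq.E}, we recover the formula for the
evectant of $\HI$ in \cite[\S5]{Ch}, with the constant $2^6/(3\cdot5^{14})$.
(The constant is printed there with the opposite sign.)

\subsection{A family of perfect ideals}\label{sub.family}
Let $M_\tau$ be the matrix $M$ with its last two columns replaced by
$U_\tau,V_\tau$, and let $\gb_\tau$ be its ideal of maximal minors.
In~\cite{Ch} the following statement is a step towards
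Theorem~\ref{thm.main}(3). We have not needed it, but it too can be checked
by hand.

\begin{Proposition}
For every $\tau\in\CC^3$, the ideal $\gb_\tau$ is perfect of height two,
with a resolution of the form~\eqref{eq.res}. Its zero locus contains $\B$,
and equals $\B$ exactly when $\tau$ is one of
\[ (0,0,0),\qquad(\tfrac16,\tfrac2{45},-\tfrac13),\qquad
(\tfrac25,\tfrac{14}{75},-\tfrac25). \]
\end{Proposition}

\begin{proof}
The determinant of $M_\tau$ bordered by the column $F$ does not depend on
$\tau$. By \S\ref{sub.HB} it equals $\pm18\,rH$. So $H\in\gb_\tau$, and the
minors, which have degree $17$, have no common factor. The Hilbert--Burch
theorem gives the first assertion.

The zero locus is $SL_2$-stable and lies in $\He$, so it suffices to examine
$L$. There $xF_y$ and $yF_x$ are odd in $y$, and are independent if
$c\ne0$. The other three columns lie in $L$. Write $w=ac$ and $z=b^2$, so
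that $A=w+3z$, $I_4=16\,bcA$ and $I_8=-2c^2p^2(w-9z)$. Put
$T=\frac15(xF_x-yF_y)$. In the basis $x^5,x^3y^2,xy^4$ of $L$,
\begin{align*}
T&=(a,\,2b,\,-3c),& U&=3p\,(-bA,\ c(w+7z),\ -4bc^2),\\
F&=(a,\,10b,\,5c),& V&=cpq\,(A^2,\ -8bcA,\ 16b^2c^2).
\end{align*}
The relevant $3\times3$ determinants are
\begin{gather*}
[T,U,V]=9\,c^3p^5q,\qquad[T,F,U]=-24\,cpq\,(w+z),\\
[T,F,V]=8\,bc^2pq\,\bigl(16(w+z)A-3p^2\bigr).
\end{gather*}
Hence $[T,U_\tau,V_\tau]=c^3pq\,K$, where
\begin{gather*}
K=p^2N+\epsilon\,z(w+z)A^2,\qquad
\epsilon=\tfrac{512}5\,(10\alpha-15\beta+3\gamma),\\
N=9p^2+24\gamma\,(w+z)(w-9z)-192\alpha\,zA .
\end{gather*}
So the zero locus contains $\B$. It equals $\B$ exactly when the quartic $K$
in $w,z$ is a nonzero multiple of some $p^mq^{4-m}$.

If $\epsilon\ne0$, then $K(1,1)\ne0$, which forces $m=0$. But at $w=z=1$ the
logarithmic $w$-derivative of $K$ is $1$, while that of $q^4$ is $\frac14$.
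So the condition is that $\epsilon=0$ and $N$ is a multiple of $p^2$, $pq$
or $q^2$. The quadratics $p^2$, $(w+z)(w-9z)$, $zA$ are linearly
independent, and
\begin{align*}
pq&=9p^2-8(w+z)(w-9z)-32zA,\\
q^2&=-15p^2+16(w+z)(w-9z)+128zA .
\end{align*}
Thus each case determines $\alpha$ and $\gamma$, and then $\epsilon=0$
determines $\beta$. The results are the three triples listed.
\end{proof}

\end{document}
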